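\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\calB{\mathcal B}
\def\calL{\mathcal L}
\def\calN{\mathcal N}
\def\med{\mathbf{med}}

\begin{document}

\title[The Kontsevich-Zagier series by telescoping and Poisson summation]{
Resurgence of the Kontsevich-Zagier series by telescoping and Poisson
summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Our subject is the divergent series of Kontsevich and Zagier,
$$
f(q)=\sum_{n=0}^\infty (1-q)\dots(1-q^n).
$$
A theorem of Costin and Garoufalidis says that its expansion at $q=1$ has a
resurgent Borel transform, and that the median sum of this expansion recovers
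the values of $f$ at all roots of unity. We give a short proof that starts
from the definition of $f$. A telescoping sum compares the partial sums of $f$
with a partial theta series, and the Poisson formula writes that theta series
as a median Laplace transform. The Borel transform can then be read off.
Zagier's strange identity is proved along the way, and no modular forms or
$L$-values are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{The Kontsevich-Zagier series and its summation}
\label{sec.intro}

\subsection{Introduction}

Write $(z)_n=(1-z)(1-qz)\dots(1-q^{n-1}z)$, with $(z)_0=1$. The
{\em Kontsevich-Zagier series}
\begin{equation}
\label{eq.f}
f(q)=\sum_{n=0}^\infty (q)_n
\end{equation}
converges on no open set, but it has two meanings. At a root of unity it
terminates, and its value is, up to normalization, the Kashaev invariant of
the trefoil knot. At $q=e^{-1/x}$ its $n$-th term is $O(x^{-n})$, so it
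defines a formal power series
\begin{equation}
\label{eq.F}
F(x)=e^{-1/(24x)}f(e^{-1/x})=1+\frac{23}{24}\,\frac1x+\dots\in\BQ[[1/x]].
\end{equation}
Costin and Garoufalidis conjectured, for all knots, that resurgent summation
in the sense of \'Ecalle \cite{Ec} leads from the formal series to the values
at roots of unity. The main theorem of \cite{CG} is the case of the trefoil.
We prove that theorem here, quoting nothing beyond basic complex analysis and
the Poisson summation formula.

\subsection{Resurgence and median summation}
\label{sub.defs}

The {\em Borel transform} is the map
$$
\calB\Big(\sum_{k=0}^\infty c_kx^{-k}\Big)=
\sum_{k=0}^\infty c_{k+1}\frac{p^k}{k!}.
$$
A power series in $p$ is {\em resurgent} if it converges near $0$ and
continues analytically along every path that avoids a certain closed discrete
subset of $\BC$. In \cite{CG} the term also includes the existence of the
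Laplace transforms below, and we prove this too.

Suppose that $g$ is holomorphic on $\BC-[\lambda,\infty)$ for some
$\lambda>0$, and bounded on $|\arg p|\geq\epsilon$ for every $\epsilon>0$. For
$\Re(x)>0$, its {\em lateral} and {\em median Laplace transforms} are
$$
(\calL^{\pm}g)(x)=\int_0^{e^{\pm i\epsilon}\infty}e^{-px}g(p)\,dp,
\qquad
\calL^{\med}g=\frac12(\calL^+g+\calL^-g),
$$
where $0<\epsilon<\pi/2-|\arg x|$. By Cauchy's theorem they do not depend on
$\epsilon$, and they are holomorphic in $\Re(x)>0$. The {\em median sum} of
$F$ restores the constant term, as in \cite[Sec.2.2, 4.3]{CG}:
$$
S^{\med}=1+\calL^{\med}\calB F.
$$
If $\Re(x_0)=0$, we say that $x\to x_0$ {\em nontangentially} when
$\Re(x)/|x-x_0|$ stays above a positive constant. This includes the radial
approach used in \cite{CG}.

\subsection{Statement of the results}
\label{sub.results}

Here is the theorem of Costin and Garoufalidis, \cite[Thm.2]{CG}.

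\begin{theorem}
\label{thm.main}
{\rm (a)} The Borel transform of $F(x)$ is resurgent.
\newline
{\rm (b)} The median sum $S^{\med}$ is defined and holomorphic in $\Re(x)>0$,
and the imaginary axis is its natural boundary. It has a nontangential limit
at every point of $\frac{1}{2\pi i}\BQ$. The limit at $0$ is $0$, and for
$\alpha\in\BQ$, $\alpha\neq0$, the limit at $-1/(2\pi i\alpha)$ is
\begin{equation}
\label{eq.main}
S^{\med}\left(-\frac1{2\pi i\alpha}\right)
=e^{\pi i\alpha/12}f(e^{2\pi i\alpha}).
\end{equation}
\end{theorem}

It follows from two more explicit statements. Let $\chi(n)$ be $1$ for
$n\equiv\pm1\bmod12$, $-1$ for $n\equiv\pm5\bmod12$, and $0$ otherwise. For
$|q|<1$ and $\Re(x)>0$, put
\begin{equation}
\label{eq.theta}
\Theta(q)=-\frac12\sum_{n=1}^\infty n\chi(n)q^{(n^2-1)/24},
\qquad
\theta(x)=e^{-1/(24x)}\Theta(e^{-1/x})
=-\frac12\sum_{n=1}^\infty n\chi(n)e^{-n^2/(24x)}.
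\end{equation}
The exponents of $q$ that occur are integers. The first statement is a form of
Zagier's {\em strange identity} \cite{Za}.

\begin{theorem}
\label{thm.strange}
Fix integers $m,r\geq1$ and $N\geq(2r+3)m$, and let $\zeta^m=1$. If
$q=\zeta e^{-t}$ and $t\to0$ nontangentially, then
$$
\Theta(q)=\sum_{n=0}^{N-1}(q)_n+O(|t|^r).
$$
\end{theorem}

\begin{theorem}
\label{thm.sum}
{\rm (a)} $\calB F$ is the Taylor series at $0$ of
\begin{equation}
\label{eq.G}
G(p)=\frac{3\sqrt3}{2}\sum_{n=1}^\infty
\frac{\chi(n)\,a_n}{(a_n^2-p)^{5/2}},
\qquad a_n=\frac{\pi n}{\sqrt6},
\end{equation}
where the powers take their principal values.
\newline
{\rm (b)} For $\Re(x)>0$, we have $S^{\med}(x)=\theta(x)$.
\end{theorem}

\subsection{Earlier proofs}
\label{sub.earlier}

These statements are known; our contribution is the proof.

In \cite{CG}, formula \eqref{eq.G} is derived from Zagier's generating
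function for the coefficients of $F$, by a Hadamard product and a residue
computation. The lateral sums are then written as integrals of the Dedekind
$\eta$-function and their difference is computed. Finally \eqref{eq.main} is
deduced from the strange identity and from Zagier's transformation law under
$\alpha\mapsto-1/\alpha$. Crew-Fantini-Goswami-Osburn-Wheeler extend this
method to families of torus knots; see \cite{CFGOW}.

The shortest earlier route that we know combines the strange identity with the
work of Han-Li-Sauzin-Sun \cite{HLSS}, who show that partial theta series such
as $\theta$ are the median sums of their asymptotic expansions. They start
from a Gaussian integral, implicit in \cite{GMP,AM}, which gives the Borel
transform of $x^{-1/2}F(x)$. They return to $F$ by a convolution, using that
convolution preserves endless continuation and is compatible with median
summation. McSpirit-Rolen \cite{MR} treat Eichler integrals of cusp forms of
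half-integral weight by Gaussian integrals and functional equations of
$L$-functions.

The strange identity itself is usually deduced from a formula for the sum of
tails $\sum_n((q)_n-(q)_\infty)$; see \cite{Za}, and \cite{Ch,Lo} for other
proofs of that formula. One then needs the decay of $(q)_\infty$ at each root
of unity, and a passage to the limit in the infinite sum. The preprint
\cite{TK} takes another route, through Habiro's expansion of the colored Jones
polynomial.

\subsection{Plan of the proof}
\label{sub.plan}

In Section \ref{sec.partial} we prove Theorem \ref{thm.strange}. The algebra
is classical. The $q$-difference operator is the one used by Zagier, and goes
back to Euler's proof of the pentagonal number theorem; see \cite{An}. The
telescoping is in the style of \cite{WZ}, and the remainder could also be
obtained from the Rogers-Fine identity \cite{Fi}. The simplification is to
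stop after $N$ steps. Then $(q)_\infty$ never appears, and the triangle
inequality bounds the remainder at every root of unity.

In Section \ref{sec.laplace} we prove Theorem \ref{thm.sum}. A change of
variables turns the lateral Laplace transforms of each term of $G$ into values
of a Fourier transform. The Poisson formula then shows that
$\theta-\calL^{\med}G$ is constant, and $G=\calB F$ follows from the
uniqueness of asymptotic expansions. Thus the coefficients of $F$ are never
computed, and neither a Hadamard product nor a convolution is needed. Poisson
summation is a familiar tool for false theta functions; see \cite{BN}, and
especially \cite[Sec.3]{Ra}, where it is applied to odd powers of $|u|$ times
a Gaussian. The dual side of our Poisson formula corresponds to the series of
error functions in \cite[Thm.4]{CG}.

In Section \ref{sec.boundary} we deduce Theorem \ref{thm.main}.

\section{The partial sums of $f(q)$}
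\label{sec.partial}

In this section we find the exact difference between $\Theta(q)$ and a partial
sum of $f(q)$, and then bound it.

\subsection{A formula for the remainder}

Fix $|q|<1$. For a polynomial $P(z)$, define
\begin{equation}
\label{eq.Lambda}
\Lambda(P)=-\frac{d}{dz}\bigg|_{z=1}\;
\sum_{k=0}^\infty(-1)^kq^{k(3k+1)/2}z^{3k+1/2}P(q^kz).
\end{equation}
The series converges uniformly in a complex neighborhood of $z=1$, so it may
be differentiated term by term. Let
$$
R_n(z)=z^n(qz)_n(1-q^{n+1}z^2).
$$

\begin{proposition}
\label{prop.remainder}
For every $N\geq0$, we have
$\Theta(q)=\sum_{n=0}^{N-1}(q)_n+\Lambda(R_N)$.
\end{proposition}

\begin{proof}
Since $R_0=1-qz^2$ and $\chi(6k+1)=-\chi(6k+5)=(-1)^k$, the $k$-th term of
$\Lambda(R_0)$ is the sum of the terms $n=6k+1$ and $n=6k+5$ of $\Theta(q)$.
Thus $\Lambda(R_0)=\Theta(q)$.

Next, with $U_n(z)=(1-z)z^n(qz)_n$ we have
\begin{equation}
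\label{eq.step}
R_n(z)-R_{n+1}(z)=U_n(z)+q^2z^3U_n(qz).
\end{equation}
Indeed, after dividing by $z^n(qz)_n$ and setting $w=q^{n+1}z$, this reads
$$
(1-wz)-z(1-w)(1-qwz)=(1-z)+qwz^2(1-w).
$$
By \eqref{eq.step}, for $P=R_n-R_{n+1}$ the $k$-th summand in
\eqref{eq.Lambda} is $v_k-v_{k+1}$, where
$$
v_k=(-1)^kq^{k(3k+1)/2}z^{3k+1/2}U_n(q^kz).
$$
The sum telescopes to $v_0=(1-z)z^{n+1/2}(qz)_n$. Hence
$\Lambda(R_n)-\Lambda(R_{n+1})=(q)_n$, and we add these equations for $n<N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.strange}}

For $P=R_N$, the $k$-th summand in \eqref{eq.Lambda} is
$$
(-1)^kq^{k(3k+1)/2+kN}\cdot z^{3k+N+1/2}\,(1-q^{2k+N+1}z^2)
\prod_{j=k+1}^{k+N}(1-q^jz).
$$
The power of $q$ in front has modulus at most $e^{-k^2\Re(t)}$. At $z=1$, each
of the other $N+2$ factors has modulus at most $2$ and derivative $O(k+1)$.
At least $2r+3$ of the $N$ consecutive indices $j$ are multiples of $m$, and
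for those
$$
|1-q^j|=|1-e^{-jt}|\leq(k+N)|t|.
$$
Every term of the product rule leaves at least $2r+2$ of these small factors
undifferentiated. Therefore, with $C$ depending only on $N$ and $r$,
$$
|\Lambda(R_N)|\leq C|t|^{2r+2}\sum_{k=0}^\infty(k+1)^{2r+3}e^{-k^2\Re(t)}
=O\left(\frac{|t|^{2r+2}}{\Re(t)^{r+2}}\right),
$$
by comparison with an integral. This is $O(|t|^r)$ when $t\to0$
nontangentially, and Proposition \ref{prop.remainder} finishes the proof. \qed

\section{The Laplace transform of $G(p)$}
\label{sec.laplace}

In this section we take \eqref{eq.G} as the definition of $G$, compute its
median Laplace transform, and only then identify $G$ with $\calB F$.

\subsection{Analytic continuation}
\label{sub.cont}

On a disc $|p|<\rho$, the terms of \eqref{eq.G} with $a_n^2\geq2\rho$ are
holomorphic and uniformly $O(n^{-4})$. The remaining terms are finitely many
algebraic functions. So $G$ is holomorphic on $\BC-[a_1^2,\infty)$, and it
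continues analytically along every path that avoids
$$
\calN=\{\pi^2n^2/6 \;|\; \chi(n)\neq0\}.
$$
Moreover, for $a>0$ and $0<\epsilon<\pi/2$,
\begin{equation}
\label{eq.sector}
|a^2-p|\geq a^2\sin\epsilon \qquad\text{when}\quad |\arg p|\geq\epsilon.
\end{equation}
Thus the terms of \eqref{eq.G} are uniformly $O(n^{-4})$ on this sector too.
It follows that $\calL^\pm G$ exist and may be computed term by term.

\subsection{The Laplace transform of one term}

Fix a real number $x>0$. Let $\varphi(u)=ue^{-u^2/(4x)}$ for $u\geq0$, let
$\varphi(u)=0$ for $u<0$, and write
$\hat\varphi(a)=\int_\BR\varphi(u)e^{-iau}\,du$. For real $x$ we compute
$\calL^\pm$ on the rays $\arg p=\pm\pi/4$.

\begin{proposition}
\label{prop.fourier}
For $a>0$, we have
\begin{equation}
\label{eq.fourier}
\hat\varphi(\pm a)=-\frac1{a^2}
-\frac{3a}{2}\,\calL^\pm\big[(a^2-p)^{-5/2}\big](x).
\end{equation}
\end{proposition}

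\begin{proof}
In the integral $\calL^\pm[(a^2-p)^{-1/2}](x)$, move the ray to the
half-parabola
$$
p=s^2\pm2ias=a^2-(a\mp is)^2,\qquad s\geq0.
$$
Cauchy's theorem allows this: both paths leave $0$ on the same side of the
real axis and stay there, and the integral over the segment of $\Re(p)=\rho$
that joins them is $O(\rho e^{-x\rho})$ as $\rho\to\infty$. On the parabola
$(a^2-p)^{1/2}=a\mp is$ and $dp=\pm2i(a\mp is)\,ds$. With $u=2xs$, we get
$$
\calL^\pm\big[(a^2-p)^{-1/2}\big](x)
=\pm\frac ix\int_0^\infty e^{-u^2/(4x)\mp iau}\,du.
$$
Differentiate in $a$, which \eqref{eq.sector} permits, and multiply by $x$:
$$
-ax\,\calL^\pm\big[(a^2-p)^{-3/2}\big](x)=\hat\varphi(\pm a).
$$
An integration by parts, $x\calL^\pm g=g(0)+\calL^\pm g'$, now gives
\eqref{eq.fourier}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.sum}}

The Poisson formula states that if $\varphi$ is continuous, and both $\varphi$
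and $\hat\varphi$ are $O(|u|^{-2})$ at infinity, then for $T>0$ and $u\in\BR$,
$$
\sum_{k\in\BZ}\varphi(u+kT)=\frac1T\sum_{n\in\BZ}
\hat\varphi\left(\frac{2\pi n}{T}\right)e^{2\pi inu/T};
$$
see \cite[Ch.VII, Cor.2.6]{SW}. Our $\varphi$ satisfies these hypotheses, by
\eqref{eq.sector} and \eqref{eq.fourier}. Take $T=12/\sqrt6$ and $u=j/\sqrt6$,
multiply by $\chi(j)$, and add over $j=\pm1,\pm5$. Since
$$
\sum_{j=\pm1,\pm5}\chi(j)e^{\pi inj/6}
=2\cos\frac{\pi n}6-2\cos\frac{5\pi n}6=\sqrt{12}\,\chi(n),
$$
we obtain
$$
\sum_{n=1}^\infty\chi(n)\varphi\left(\frac n{\sqrt6}\right)
=\frac1{\sqrt2}\sum_{n=1}^\infty\chi(n)
\big(\hat\varphi(a_n)+\hat\varphi(-a_n)\big).
$$
Multiply by $-\sqrt6/2$. The left side becomes $\theta(x)$, and Proposition
\ref{prop.fourier} evaluates the right side:
\begin{equation}
\label{eq.key}
\theta(x)=c+(\calL^{\med}G)(x),
\qquad
c=\sqrt3\sum_{n=1}^\infty\frac{\chi(n)}{a_n^2}.
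\end{equation}
This holds for $x>0$, and hence for $\Re(x)>0$, as both sides are holomorphic.

Now let $x\to+\infty$, and fix $r\geq1$. Since $G$ is holomorphic at $0$ and
bounded on the two rays of integration, we have
$G(p)=\sum_{k<r}G^{(k)}(0)p^k/k!+O(|p|^r)$ along the whole of both rays. So
\eqref{eq.key} gives
$$
\theta(x)=c+\sum_{k<r}G^{(k)}(0)\,x^{-k-1}+O(x^{-r-1}).
$$
On the other hand, Theorem \ref{thm.strange} with $\zeta=m=1$, $t=1/x$ and
$N=2r+3$ gives
$$
\theta(x)=e^{-1/(24x)}\sum_{n=0}^{N-1}(q)_n\Big|_{q=e^{-1/x}}+O(x^{-r}).
$$
The main term is an entire function of $1/x$, whose Taylor series agrees with
$F(x)$ modulo $x^{-N}$. Since $r$ is arbitrary and asymptotic expansions are
unique,
$$
F(x)=c+\sum_{k=0}^\infty G^{(k)}(0)\,x^{-k-1}.
$$
Thus $c=1$ and $\calB F=G$, and \eqref{eq.key} says that $\theta=S^{\med}$.
\qed

\begin{example}
The normalization of $G$ can be tested on its first coefficient. Equation
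\eqref{eq.G} gives $G(0)=54\sqrt3\,\pi^{-4}\sum_n\chi(n)n^{-4}$. The terms
with $n\leq19$ add up to $0.95833$ to five places, in agreement with the
coefficient $23/24$ in \eqref{eq.F}.
\end{example}

\begin{remark}
The other usual descriptions of the median sum give the same function.
Splitting \eqref{eq.G} at $a_n^2=2|p|$ shows that every branch of $G$ is
$O(1+|p|)$ when $p$ stays a fixed distance away from $\calN$. So our rays may
be replaced by the paths of \cite[Sec.4.3]{CG}, which follow the real axis and
pass all points of $\calN$ on one side. Also, the branch of the $n$-th term of
$G$ depends only on the side on which $a_n^2$ is passed. An average in the
sense of \cite{EM} whose weights are symmetric in the two sides gives each
side total weight $1/2$, and so agrees on $G$ with the mean of the two lateral
branches.
\end{remark}

\section{The boundary behavior of $S^{\med}(x)$}
\label{sec.boundary}

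In this section we use the formula $S^{\med}=\theta$ to complete the proof.

\subsection{The natural boundary}

That the unit circle is a natural boundary for $\Theta$ follows from Fabry's
gap theorem. The standard localization argument for lacunary series is short,
so we give it instead.

\begin{proposition}
\label{prop.boundary}
$\Theta(q)$ is unbounded near every point of the unit circle.
\end{proposition}

\begin{proof}
Suppose that $\Theta(\rho e^{is})$ is bounded for $0\leq\rho<1$ and $s$ in an
open arc. Choose a smooth function $\psi$ on $\BR/2\pi\BZ$, supported in that
arc, whose Fourier coefficients $\psi_j$ satisfy $\psi_0=1$. For $n\geq1$
prime to $6$, put $e_n=(n^2-1)/24$. Then the numbers
$$
\lim_{\rho\to1}\frac1{2\pi}\int_0^{2\pi}
\psi(s)\Theta(\rho e^{is})e^{-ie_ns}\,ds
=-\frac12\sum_{l\geq1,\ (l,6)=1}l\chi(l)\,\psi_{e_n-e_l}
$$
are bounded in $n$. For $l\neq n$ we have $|e_n-e_l|\geq l/24$, so
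$\psi_{e_n-e_l}=O(l^{-3})$ uniformly in $n$. This justifies the limit, and
shows that the right side is $-n\chi(n)/2+O(1)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

By Theorem \ref{thm.sum}(a) and Section \ref{sub.cont}, $\calB F$ is resurgent
and its Laplace transforms exist. This proves (a). By Theorem
\ref{thm.sum}(b),
$$
S^{\med}(x)=e^{-1/(24x)}\Theta(e^{-1/x}),\qquad\Re(x)>0.
$$
The map $x\mapsto e^{-1/x}$ is locally biholomorphic for $x\neq0$, and
$|e^{-1/x}|<1$ exactly when $\Re(x)>0$. By Proposition \ref{prop.boundary},
$S^{\med}$ is unbounded near every nonzero point of the imaginary axis, and
therefore also near $0$. So this axis is a natural boundary.

If $x\to0$ nontangentially, then $\Re(1/x)\to+\infty$, and $S^{\med}(x)\to0$.
Every other point of $\frac1{2\pi i}\BQ$ has the form $x_0=-1/(2\pi i\alpha)$
with $\alpha\in\BQ$, $\alpha\neq0$. Let $\zeta=e^{2\pi i\alpha}$ have order
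$m$, and put $t=1/x-1/x_0$. Then
$$
e^{-1/x}=\zeta e^{-t},\qquad
\frac{\Re(t)}{|t|}=\frac{|x_0|}{|x|}\cdot\frac{\Re(x)}{|x-x_0|},
$$
so $t\to0$ nontangentially when $x\to x_0$ nontangentially. Theorem
\ref{thm.strange} with $r=1$ and $N=5m$ gives
$$
S^{\med}(x)\longrightarrow
e^{\pi i\alpha/12}\sum_{n=0}^{5m-1}(q)_n\Big|_{q=\zeta}
=e^{\pi i\alpha/12}f(e^{2\pi i\alpha}),
$$
because $(q)_n$ vanishes at $q=\zeta$ for $n\geq m$. This proves (b). \qed

\end{document}
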